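# Pluripotential Kähler–Ricci flows by Euler's method on a geometric grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and comparison theorems of Guedj, Lu and Zeriahi for degenerate complex Monge–Ampère flows, under their full hypotheses. We use the implicit Euler scheme on a geometric time grid, so that dilations of time preserve the scheme. The sup bound, the time estimates and the parabolic comparison principle all come from one discrete comparison lemma. The proof uses only standard elliptic pluripotential theory. It needs no smooth flow and no approximation of the data, and it never differentiates the equation.

## 1. Statement and context

Let $X$ be a compact connected Kähler manifold of dimension $n$, with a smooth volume form $dV$, and let $T\in(0,\infty]$. Let $\theta$ be a smooth closed semipositive $(1,1)$-form whose class is big, with ample locus $\operatorname{Amp}(\theta)$. The following hypotheses include those of [GLZ].

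**(H1)** $(\omega_t)_{0\le t<T}$ is a $C^2$ family of smooth closed $(1,1)$-forms with $\omega_t\ge\theta$. For each $S<T$ there is $A>0$ such that, on $(0,S]$,
$$-A\omega_t\le\dot\omega_t\le (A/t)\,\omega_t,\qquad \ddot\omega_t\le A\omega_t .$$

**(H2)** $\mu=g\,dV$, where $g\in L^p$ for some $p>1$ and $g>0$ almost everywhere.

**(H3)** $F(t,x,r)$ is continuous on $[0,T)\times X\times\mathbb R$, and $F+\lambda r$ is nondecreasing in $r$ for some $\lambda\ge0$. On compact rectangles of $[0,T)\times\mathbb R$, it is Lipschitz and semi-convex in $(t,r)$, uniformly in $x$.

We omit $x$ from the notation. A *potential* is a function $\varphi$ on $(0,T)\times X$ such that:

- $\varphi$ is bounded on $(0,S]\times X$ for each $S<T$;
- each $\varphi_t=\varphi(t,\cdot)$ is $\omega_t$-psh;
- $\varphi$ is Lipschitz in $t$ on compact subintervals of $(0,T)$, uniformly in $x$.

It is *semi-concave* if on each compact subinterval $\varphi-Kt^2$ is concave in $t$, for some $K$ independent of $x$.

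By Fubini's theorem, for almost every $t$ the derivative $\dot\varphi_t$ exists almost everywhere on $X$. A potential is a *solution* if
$$(\omega_t+dd^c\varphi_t)^n=e^{\dot\varphi_t+F(t,\varphi_t)}\mu\qquad\text{for almost every }t. \tag{1}$$
*Subsolutions* satisfy (1) with $\ge$, and *supersolutions* with $\le$. These definitions are equivalent to those of [GLZ], which use measures on $(0,T)\times X$. To see this, test against products $\chi(t)\zeta(x)$, with $\zeta$ in a countable dense set of nonnegative continuous functions.

**Theorem A.** *For every bounded $\omega_0$-psh function $\varphi_0$ there is a semi-concave solution $\varphi$, continuous on $(0,T)\times\operatorname{Amp}(\theta)$, with $\varphi_t\to\varphi_0$ in $L^1(X)$ and pointwise as $t\to0$. For each $S<T$ there is $C$ such that, for every $x$, in the sense of distributions on $(0,S)$,*
$$n\log t-C\le\dot\varphi\le C/t,\qquad \ddot\varphi\le C/t. \tag{2}$$

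**Theorem B.** *Let $\varphi$ be a subsolution and $\psi$ a semi-concave supersolution, with $L^1$ limits $\varphi_0\le\psi_0$ as $t\to0$. Then $\varphi\le\psi$. In particular, the semi-concave solution with given initial value is unique.*

### Previous work

Weak flows were constructed by Song and Tian [ST] in the projective setting, and by Eyssidieux, Guedj and Zeriahi [EGZ16] for continuous densities. Apart from the last bound in (2), Theorems A and B are due to Guedj, Lu and Zeriahi [GLZ, Theorems A, B, 3.4 and 4.8]. I know of two routes to existence.

1. **Smooth approximation.** In [GLZ] the data are regularized and the long-time existence theorem for smooth flows is invoked. Uniform estimates come from differentiating the equation once and twice in time and applying the maximum principle. Kang's extension to more general measures [Ka26] starts from these solutions and estimates. Sun's theory of Hessian flows [Su] also starts from smooth flows.

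2. **Perron's method.** Dang [Da] treats big classes, with $F$ convex and increasing, by studying the envelope of subsolutions. To show that the envelope solves the equation, he uses balayage and the solution of the local parabolic Cauchy–Dirichlet problem [GLZ21].

The proof of Theorem B in [GLZ] passes through four successive comparison statements. It uses continuity on the ample locus, quasi-continuity, a viscosity argument and stability under smooth approximation. Kang [Ka25, Ka26] avoids spatial continuity and allows more general measures. His comparison theorem on compact manifolds assumes that both functions are semi-concave and that $\omega_t\le B\theta$.

### What is new

The contribution is the proof.

- No parabolic theorem is assumed, whether smooth, viscosity or local. The inputs are the four elliptic facts of §2, versions of which are also needed in [GLZ].
- Each of the three time estimates is obtained by inserting one explicit test function into Lemma 1.
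- The construction starts from $\varphi_0$ itself and works on all of $(0,T)$. Existence therefore does not depend on uniqueness.
- Theorem B follows from the same lemma, independently of Theorem A.

The argument also gives $\ddot\varphi\le C/t$ in general. In [GLZ, Theorems 2.7 and 2.9] the general bound is $C/t^2$, and $C/t$ is obtained when $\omega_t$ is affine and $F$ is convex and increasing in $r$.

Several ingredients are borrowed. Implicit time discretization goes back to Rothe [Ro] and Crandall–Liggett [CL], and appears in Kähler geometry as the Ricci iteration [Ru]. Estimating time derivatives by dilation goes back to Bénilan–Crandall [BC] and is applied to Perron envelopes in [GLZ21, Da]. From [GLZ] I take the mixing with a fixed elliptic solution, the bound on the mean, the averaging and shifting in time, and the use of semi-concavity to pass to the limit. Difference quotients enter the comparison argument of [Ka25]. To my knowledge, the scheme (7) and the reduction of both theorems to Lemma 1 are new.

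## 2. Elliptic facts

All forms are smooth, closed and semipositive. In (E1), (E2) and (E4) we assume $\alpha\ge\theta$. Let $B(X)$ be the Banach space of bounded Borel functions with the sup norm $\|\cdot\|$.

**(E1) Existence** ([EGZ09, Theorem 4.1]; see also [BEGZ, §§4, 6]). If $\beta>0$ and $0\le f\in L^p$ is nonzero, then $(\alpha+dd^cu)^n=e^{\beta u}f\,dV$ has a bounded $\alpha$-psh solution.

**(E2) Bedford–Taylor theory** ([BT], [BEGZ, §2]). For bounded $\alpha$-psh functions $u,v$,
$$\int_{\{v<u\}}(\alpha+dd^cu)^n\le\int_{\{v<u\}}(\alpha+dd^cv)^n .$$
The measure $(\alpha+dd^cu)^n$ has mass $\int_X\alpha^n$, and it is weakly continuous under uniform convergence of $u$.

**(E3) Mixed inequality** ([Ko], [Di, Theorem 1.3]). If $u_i$ is bounded and $\alpha_i$-psh, and $(\alpha_i+dd^cu_i)^n\ge e^{f_i}\mu$ for $i=1,2$, then
$$(\alpha_1+dd^cu_1)^j\wedge(\alpha_2+dd^cu_2)^{n-j}\ge e^{(jf_1+(n-j)f_2)/n}\mu .$$

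**(E4) Stability and continuity.** Let $u,v$ be $\alpha$-psh with $\|u\|,\|v\|\le N$ and $(\alpha+dd^cv)^n\le N\mu$. Then
$$\sup_X(u-v)\le C\,\|(u-v)_+\|_{L^1}^{\gamma},$$
where $C,\gamma>0$ depend only on $X,\alpha,\mu,N$ ([GZ, Proposition 4.3 of the arXiv version], refining [EGZ09, Proposition 3.3]). Moreover, $v$ is continuous on $\operatorname{Amp}(\alpha)\supset\operatorname{Amp}(\theta)$ [DDG+].

The $L^1$ compactness of uniformly bounded $\alpha$-psh functions and (E4) give:

**(K)** For fixed $\alpha$ and $N$, the functions $v$ in (E4) form a relatively compact subset of $B(X)$.

For $f\in L^\infty(\mu)$, we write $L(\alpha,u)\ge f$ to mean that $u$ is bounded and $\alpha$-psh and that $(\alpha+dd^cu)^n\ge e^f\mu$. We use $\le$ and $=$ in the same way.

Multiplying $(\alpha,u)$ by $c>0$ adds $n\log c$ to $L$. A lower bound on $L$ persists if we add a pair $(\alpha',u')$ with $u'$ bounded and $\alpha'$-psh. In particular, it persists if we enlarge $\alpha$.

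We need two further rules. The first is concavity. If $L(\alpha_i,u_i)\ge f_i$, $c_i\ge0$ and $c_1+c_2=1$, then
$$L(c_1\alpha_1+c_2\alpha_2,\ c_1u_1+c_2u_2)\ge c_1f_1+c_2f_2. \tag{3}$$
Indeed, by (E3) the Monge–Ampère measure is at least $(c_1e^{f_1/n}+c_2e^{f_2/n})^n\mu$, and the exponential is convex.

The second is comparison. For $\alpha\ge\theta$, $h>0$ and $f,f'\in B(X)$,
$$L(\alpha,u)\ge\frac{u-f}{h},\quad L(\alpha,v)\le\frac{v-f'}{h}\quad\Longrightarrow\quad u-v\le\sup_X(f-f'). \tag{4}$$
Indeed, on $E=\{u>v+\sup(f-f')\}$ we have $u-f>v-f'$, so (E2) forces $\mu(E)=0$. Since $g>0$ almost everywhere, the conclusion holds almost everywhere. It then holds everywhere, because $u$ and $v$ are quasi-psh.

Finally, we use (E1) to fix a bounded function $\rho$ with
$$L(\theta,\rho)=\rho .$$

## 3. The discrete comparison lemma

Fix $S<T$. In this section we assume that, for $t\le S$, the function $F$ is bounded and $\ell$-Lipschitz in each of $t$ and $r$. This can be arranged by *truncating at a level $M$*, that is, by replacing $r$ with $\max(-M,\min(r,M))$ inside $F$. Truncation does not change $\lambda$.

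Take a grid $0\le t_0<\dots<t_m\le S$ whose steps $h_k=t_k-t_{k-1}$ satisfy $\ell h_k\le1$. For a sequence $w=(w_0,\dots,w_m)$ in $B(X)$, put
$$D_kw=\frac{w_k-w_{k-1}}{h_k},\qquad P_kw=D_kw+F(t_k,w_{k-1}).$$

**Lemma 1.** *Let $\varepsilon,\kappa,\kappa'\ge0$ and $\alpha_k\ge\theta$. Let $w,v$ be sequences in $B(X)$ with all $\|w_k\|\le N$. Suppose that, for $1\le k\le m$,*
$$L\big((1+\varepsilon)\alpha_k,w_k\big)\ge P_kw-\kappa,\qquad L(\alpha_k,v_k)\le P_kv+\kappa'.$$
*Then*
$$w_m-v_m\le e^{\lambda t_m}\Big(\sup_X(w_0-v_0)_++(\kappa+\kappa')\,t_m\Big)+C\varepsilon,$$
*where $C$ depends only on $n,N,S,\lambda,\ell,\sup|F|$ and $\|\rho\|$.*

*Proof.* Suppose first that $\varepsilon=0$. Put $G_k(r)=r-h_kF(t_k,r)$, so that $P_kw=(w_k-G_k(w_{k-1}))/h_k$. The function $G_k$ is nondecreasing, with slope at most $1+\lambda h_k$. By (4), the numbers $d_k=\sup(w_k-v_k)_+$ satisfy
$$d_k\le(1+\lambda h_k)\,d_{k-1}+h_k(\kappa+\kappa').$$
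Iterating gives the claim.

In general, put $c=1/(1+2\varepsilon)$ and $\tilde w_k=cw_k+(1-c)\rho/2$. Then
$$c(1+\varepsilon)\alpha_k+(1-c)\theta/2\le\alpha_k,\qquad D_k\tilde w=cD_kw,\qquad \|\tilde w_k-w_k\|\le C\varepsilon .$$
Hence (3) gives
$$L(\alpha_k,\tilde w_k)\ge c(P_kw-\kappa)+(1-c)(\rho-n\log2)\ge P_k\tilde w-\kappa-C\varepsilon .$$
The difference quotients on the two sides of the last inequality agree exactly, so no bound on them is needed. Now apply the first case to $\tilde w$. ∎

The following consequences of (H1) will supply the values of $\varepsilon$. For $0\le r\le r'\le S$, integration gives
$$\omega_r\le e^{A(r'-r)}\omega_{r'},\qquad\text{and}\qquad \omega_{r'}\le(r'/r)^A\omega_r\ \text{ if }r>0. \tag{5}$$
Thus $\ddot\omega_r\le C\omega_t$ whenever $r\le2t$ and $r,t\le S$. Taylor's formula then gives, for $0<s\le\frac12$ and $(1+s)t\le S$,
$$\tfrac12\big(\omega_{(1+s)t}+\omega_{(1-s)t}\big)\le(1+Cs^2t^2)\,\omega_t. \tag{6}$$

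## 4. Proof of Theorem A

Fix $q\in(0,1)$. Set $u^0_t=\varphi_0$ for all $t$, and $u^m_0=\varphi_0$ for all $m$. For $m\ge1$ and **every** $t\in(0,T)$, define $u^m_t$ by
$$L(\omega_t,u^m_t)=\frac{u^m_t-u^{m-1}_{qt}}{(1-q)t}+F\big(t,u^{m-1}_{qt}\big). \tag{7}$$
This elliptic equation has a unique solution, by (E1) and (4).

Given $m$ and $t$, we use the grid $t_k=q^{m-k}t$, $0\le k\le m$. For $a>0$ with $at<T$, put
$$v^a_k=u^k_{at_k},\qquad F^a_k=F(at_k,v^a_{k-1}).$$
Then (7) says that
$$L(\omega_{at_k}/a,\ v^a_k/a)=\frac1aD_kv^a+F^a_k-n\log a,\qquad v^a_0=\varphi_0,\quad v^a_m=u^m_{at}. \tag{8}$$
In particular, $v:=v^1$ satisfies $L(\omega_{t_k},v_k)=P_kv$. All the sequences $v^a$ live on the same grid and have the same initial value, so Lemma 1 can compare them.

Fix $S<T$. In Steps 1–3 all times are at most $S$ and $q$ is close to $1$. Constants $C$ may depend on $S$ and on the data, but not on $m,q,t,s,x$.

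### Step 1. The sup bound and the mean

Choose a Kähler form $\Theta$ with $\Theta\ge\omega_t$ on $[0,S]$, and solve $L(\Theta,\rho')=\rho'$. Put
$$R=\max(\|\rho\|,\|\rho'\|,\|\varphi_0\|),\qquad \kappa_0=R+\sup_{t\le S,\,|r|\le R}|F|,\qquad M=R+e^{\lambda S}(2R+\kappa_0S).$$
Truncate $F$ at level $M$, assume $(1-q)S\ell\le1$, and run (7) with the truncated function. Regarding $\rho$ and $\rho'$ as constant sequences, we have
$$L(\omega_{t_k},\rho)\ge P_k\rho-\kappa_0,\qquad L(\Theta,v_k)\ge P_kv,\qquad L(\Theta,\rho')\le P_k\rho'+\kappa_0 .$$
Lemma 1 with $\varepsilon=0$, applied to the pairs $(\rho,v)$ and $(v,\rho')$, gives $\|u^m_t\|\le M$. By induction on $m$, the truncation therefore does not alter the scheme on $(0,S]$. We keep it in force in Steps 2 and 3.

Since $y\le e^y$, we have $\int_XP_kv\,d\mu\le\int_X\omega_{t_k}^n\le C$. Multiplying by $h_k$ and summing gives
$$\int_X(u^m_t-\varphi_0)\,d\mu\le Ct. \tag{9}$$

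### Step 2. Three test functions

We claim that $u=u^m$ satisfies
$$u_{(1-s)t}-u_t\le st\,(C-n\log t)\qquad(0<s\le1), \tag{10}$$
$$u_{(1+s)t}-u_t\le Cs\qquad(0<s\le\tfrac12), \tag{11}$$
$$u_{(1+s)t}+u_{(1-s)t}-2u_t\le Cs^2t\qquad(0<s\le\tfrac12). \tag{12}$$
We take $C\ge n\log S$. In each case we apply Lemma 1 to a test sequence $w$ and to $v$, with $\alpha_k=\omega_{t_k}$ and $\kappa'=0$.

*Proof of (10).* Let $a=1-s$ and $w=v^a+st\rho$. For $s<1$, combine (8) with $L(t\theta,t\rho)=\rho+n\log t$, using the weights $a$ and $s$ in (3). Since $-a\log a\ge0$, and $F$ is bounded and Lipschitz,
$$L(\omega_{at_k}+st\theta,\ w_k)\ge D_kw+aF^a_k+s(\rho+n\log t)\ge P_kw-s(C-n\log t).$$
For $s=1$ we take $w_k=\varphi_0+t\rho$. The same final bound holds, because $L(\omega_0+t\theta,w_k)\ge\rho+n\log t$.

By (5), the lemma applies with $\varepsilon=Cst$ and $\kappa=s(C-n\log t)$. Also $\|w_k-v_k^a\|\le Cst$. Hence
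$$u_{(1-s)t}-u_t\le e^{\lambda t}st\,(C-n\log t)+Cst .$$
This gives (10), because $(e^{\lambda t}-1)\log t$ is bounded on $(0,S]$.

*Proof of (11).* Let $a=1+s$ and $w=v^a/a$, so that $\|w_k-v^a_k\|\le Cs$. By (8),
$$L(\omega_{at_k}/a,\ w_k)=D_kw+F^a_k-n\log a\ge P_kw-Cs .$$
By (5), the lemma applies with $\varepsilon=\kappa=Cs$. This gives (11).

Together, (10) and (11) show that each $u^m$ is locally Lipschitz in $t>0$, with
$$n\log t-C\le\dot u^m\le C/t,\qquad\text{and hence}\qquad t\,|\dot u^m|\le C. \tag{13}$$

*Proof of (12).* Let $a_\pm=1\pm s$, and write $v^\pm,F^\pm_k$ for $v^{a_\pm},F^{a_\pm}_k$. Let $w=\frac12(v^++v^-)$. Combining the two equations (8) with weights $a_\pm/2$ gives
$$L\Big(\frac{\omega_{a_+t_k}+\omega_{a_-t_k}}2,\ w_k\Big)\ge D_kw+\frac{F^+_k+F^-_k}2+\frac s2\,(F^+_k-F^-_k)-\frac n2\sum_\pm a_\pm\log a_\pm .$$
Since (13) holds for every $m$, we have $\|v^+_{k-1}-v^-_{k-1}\|\le Cs$. We estimate the last three terms in turn.

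- Semi-convexity on $[0,S]\times[-M,M]$ gives $\frac12(F^+_k+F^-_k)\ge F(t_k,w_{k-1})-Cs^2$.
- The Lipschitz bound gives $|F^+_k-F^-_k|\le Cs$.
- The inequality $\log a\le a-1$ gives $\frac12\sum a_\pm\log a_\pm\le s^2$.

So the right side is at least $P_kw-Cs^2$. By (6), the lemma applies with $\varepsilon=Cs^2t^2$ and $\kappa=Cs^2$. Since $w_0=v_0$, it gives (12).

Now put $s=h/t$ in (12), divide by $h^2$ and let $h\to0$. We obtain $\ddot u^m\le C/t$ in the sense of distributions. Equivalently,
$$t\mapsto u^m_t(x)-Ct\log t\quad\text{is concave for every }x. \tag{14}$$

### Step 3. The limit $m\to\infty$

Let $\eta(t)=t(C-n\log t)$. The case $s=1$ of (10) reads
$$u^m_t\ge\varphi_0-\eta(t). \tag{15}$$
The sequences $(u^k_{t_k})_k$ and $(u^{k+1}_{t_k})_k$ solve the same discrete equation. Their initial values satisfy $\varphi_0-u^1_{t_0}\le\eta(t_0)$. By Lemma 1,
$$u^m_t\le u^{m+1}_t+e^{\lambda S}\eta(q^mt).$$
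The errors are summable in $m$ and $u^m_t$ is bounded, so $u^m_t$ converges pointwise to a function $\varphi^q_t$.

For fixed $q$ and $t$, the right side of (7) is bounded independently of $m$. By (K), the convergence is therefore uniform on $X$. Hence
$$L(\omega_t,\varphi^q_t)=\frac{\varphi^q_t-\varphi^q_{qt}}{(1-q)t}+F(t,\varphi^q_{qt}). \tag{16}$$
The sup bound, (9) and (13)–(15) pass to $\varphi^q$.

### Step 4. The limit $q\to1$

The scheme (7) does not depend on $S$. Thus, on each $(0,S]$, the functions $\varphi^q$ are defined and obey the above estimates once $q$ is close to $1$.

By (13), the right side of (16) stays bounded as $q\to1$, for each fixed $t$. By (K) and a diagonal argument, there is a sequence $q\to1$ along which $\varphi^q_t$ converges in $B(X)$ for every rational $t\in(0,T)$. By (13) again, $\varphi^q$ converges uniformly on compact subsets of $(0,T)\times X$. The limit $\varphi$ is a potential satisfying (9) and (13)–(15). In particular, it is semi-concave and satisfies (2).

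*The equation.* Suppose that concave functions $f_j$ converge pointwise to $f$ near $t$, that $f'(t)$ exists, and that $h_j\to0^+$. For $h_j<\delta$,
$$\frac{f_j(t+\delta)-f_j(t)}{\delta}\le\frac{f_j(t)-f_j(t-h_j)}{h_j}\le\frac{f_j(t)-f_j(t-\delta)}{\delta}.$$
Letting $j\to\infty$ and then $\delta\to0$ shows that the middle term tends to $f'(t)$.

By (14), the difference quotient in (16) therefore tends to $\dot\varphi_t(x)$ wherever this derivative exists. For almost every $t$, that is almost everywhere on $X$. Dominated convergence and (E2) now turn (16) into (1).

*Continuity.* For every $t$, the limit of (16) gives $(\omega_t+dd^c\varphi_t)^n\le C_t\,\mu$. So $\varphi_t$ is continuous on $\operatorname{Amp}(\theta)$, by (E4). Joint continuity follows from the Lipschitz bound in $t$.

*The initial value.* By (15), the function $\varphi_t-\varphi_0+\eta(t)$ is nonnegative. By (9), its $\mu$-integral tends to $0$. Thus $\varphi_t\to\varphi_0$ in $L^1(\mu)$. Since the functions are uniformly bounded and $g>0$ almost everywhere, they also converge in $L^1(dV)$.

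For $t\le S$ they are all $\Theta$-psh, so the sub-mean value inequality gives $\limsup_{t\to0}\varphi_t(x)\le\varphi_0(x)$ for every $x$. With (15), this gives pointwise convergence. Theorem A is proved. ∎

## 5. Proof of Theorem B

Fix $S<T$, and truncate $F$ at a level that bounds $|\varphi|$ and $|\psi|$ on $(0,S]\times X$. Call $t$ *good* if the supersolution inequality for $\psi$ holds at time $t$. Almost every time is good. We first transfer Lemma 1 to continuous time.

**Lemma 2.** *Let $0<a<b<S$ and $\varepsilon,\kappa\ge0$. Let $w:[a,b]\to B(X)$ be Lipschitz, with $\|w_t\|\le N$ and*
$$L\big((1+\varepsilon)\omega_t,w_t\big)\ge\dot w_t+F(t,w_t)-\kappa\qquad\text{for almost every }t.$$
*Then, with the constant $C$ of Lemma 1,*
$$w_b-\psi_b\le e^{\lambda S}\Big(\sup_X(w_a-\psi_a)_++\kappa b\Big)+C\varepsilon .$$

*Proof.* By continuity we may assume that $b$ is good. Below, $K$ denotes constants independent of $t$ and of the small parameters $\delta,h$. For $t\in[a+\delta,b]$, put
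$$\bar w_t=\frac1\delta\int_{t-\delta}^tw_r\,dr,\qquad \alpha_t=(1+\varepsilon)e^{A\delta}\omega_t .$$

Consider the set of pairs $(u,f)\in B(X)\times L^1(\mu)$ with $|f|\le K$ and $L(\alpha_t,u)\ge f$. It is convex by (3) and closed by (E2). By (5), for $K$ large it contains $(w_r,\dot w_r+F(r,w_r)-\kappa)$ for almost every $r\in[t-\delta,t]$. It therefore contains the mean of these pairs. Since $F$ and $w$ are Lipschitz, for every $t\in[a+\delta,b]$ we get
$$L(\alpha_t,\bar w_t)\ge\partial_t\bar w_t+F(t,\bar w_t)-\kappa-K\delta .$$

Choose a grid $a+\delta=t_0<\dots<t_m=b$ of mesh at most $h$, with $t_1,\dots,t_m$ good. The derivative $\partial_t\bar w_t=(w_t-w_{t-\delta})/\delta$ is $(K/\delta)$-Lipschitz in $t$. Semi-concavity gives $\dot\psi_{t_k}\le D_k\psi+Kh$. Hence
$$L(\alpha_{t_k},\bar w_{t_k})\ge P_k\bar w-\kappa-K\delta-Kh/\delta,\qquad L(\omega_{t_k},\psi_{t_k})\le P_k\psi+Kh .$$
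Apply Lemma 1 with the forms $\omega_{t_k}$, and with $(1+\varepsilon)e^{A\delta}-1$ in place of $\varepsilon$. Let $h\to0$, and then $\delta\to0$. ∎

It remains to deal with time zero. Put $\xi(t)=t(1+|\log t|)$. The constants $C$ below are independent of $a,b,r,\sigma$.

*A lower bound for $\psi$.* Apply Lemma 2 on $[a,\sigma]$ to the constant path $w_t=\psi_a+\sigma\rho$. We have
$$L(\omega_a+\sigma\theta,w_t)\ge\rho+n\log\sigma .$$
By (5), we may take $\varepsilon=C\sigma$ and $\kappa=C+n|\log\sigma|$. Thus $\psi_a\le\psi_\sigma+C\xi(\sigma)$. Letting $a\to0$ gives
$$\varphi_0\le\psi_0\le\psi_\sigma+C\xi(\sigma)\qquad\text{almost everywhere.} \tag{17}$$

*From $L^1$ convergence to a uniform bound.* Fix a good $\sigma<S$, so that $(\omega_\sigma+dd^c\psi_\sigma)^n\le C_\sigma\mu$. For $0<r<\sigma$, the function
$$z_r=e^{-A\sigma}\varphi_r-C'\xi(\sigma)$$
is $\omega_\sigma$-psh, by (5). Since $\|e^{-A\sigma}\varphi_r-\varphi_r\|\le C\sigma$, (17) lets us choose $C'$, independent of $r$ and $\sigma$, such that
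$$(z_r-\psi_\sigma)_+\le|\varphi_r-\varphi_0|\qquad\text{almost everywhere.}$$
The right side tends to $0$ in $L^1$ as $r\to0$. By (E4), $\sup(z_r-\psi_\sigma)_+\to0$. Therefore
$$\limsup_{r\to0}\ \sup_X(\varphi_r-\psi_\sigma)_+\le C\xi(\sigma). \tag{18}$$

*Conclusion.* Let $\sigma<b<S$. Apply Lemma 2 on $[\sigma+r,b]$ to $w_t=\varphi_{t-\sigma}$, with $\varepsilon=e^{A\sigma}-1$ and $\kappa=\ell\sigma$. As $r\to0$, the functions $\psi_{\sigma+r}$ tend uniformly to $\psi_\sigma$. So (18) gives
$$\varphi_{b-\sigma}-\psi_b\le C\xi(\sigma).$$
Letting $\sigma\to0$ through good times gives $\varphi_b\le\psi_b$. Since $b<S<T$ were arbitrary, Theorem B is proved. ∎

## 6. A consequence: the Calabi–Yau case

The same estimates give long-time convergence without the energy functional used in [GLZ]. On a resolution of a $\mathbb Q$-Calabi–Yau variety, the following statement is the scalar form of [GLZ, Theorem D].

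**Corollary.** *Let $T=\infty$, $\omega_t=\theta$, $F=0$ and $\mu(X)=\int_X\theta^n$. As $t\to\infty$, the solution $\varphi_t$ converges uniformly to a bounded $\theta$-psh solution of $(\theta+dd^cv)^n=\mu$.*

*Proof.* A bounded stationary solution exists by [EGZ09]. Comparing $\varphi$ with its translates by constants, Theorem B gives $|\varphi|\le M$ for all time.

In the proof of (12) we may now take $\lambda=\varepsilon=0$ and $\kappa=ns^2$. Hence $\ddot\varphi\le2n/t$ on $(0,\infty)$. For $t\ge4$, wherever $\dot\varphi_t$ exists, it follows that
$$\varphi_{t\pm\sqrt t}\le\varphi_t\pm\sqrt t\,\dot\varphi_t+2n,\qquad\text{so}\qquad|\dot\varphi_t|\le\frac{2M+2n}{\sqrt t}.$$
By (1), (K) and (E2), there are times $t_j\to\infty$ such that $\varphi_{t_j}$ converges uniformly to a stationary solution $v$. Theorem B then gives $\|\varphi_t-v\|\le\|\varphi_{t_j}-v\|$ for all $t\ge t_j$. ∎
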